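# Escape of charged particles from a magnetized modified gravity black hole: a basin boundary of full dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle kicked out of a circular orbit around a Schwarzschild-MOG black hole in an asymptotically uniform magnetic field. The particle may be captured, or may escape in either direction along the field. For a vertical kick from the innermost stable circular orbit (ISCO) and a small magnetic parameter $b$, we prove that the kick speeds on the common boundary of all three outcomes have Hausdorff dimension at least $1-C\log\log(1/b)/\log(1/b)$. No escape velocity therefore separates escaping from non-escaping particles, however weak the field. In the plane of field strength and energy the boundary has dimension exactly 2. If the kick may also have a radial component, the boundary has dimension exactly 2 for every nonzero field. The results hold for every MOG parameter $\alpha\ge0$, including general relativity, with or without the MOG vector force.

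## I. Introduction

Scalar-tensor-vector gravity (MOG) [1] enhances the gravitational constant and adds a repulsive vector field. Its static black hole has a metric of Reissner–Nordström form [2]. Particle orbits probe this geometry, and those of charged particles also respond to an ambient magnetic field [3, 4]. A basic question is how hard an orbiting particle must be kicked in order to leave the black hole.

Al Zahrani, Frolov and Shoom [5] studied this question numerically for the ISCO of a magnetized Schwarzschild black hole. They found a fractal boundary between capture and the two directions of escape. Their box-counting estimates of its dimension were $1.60$ and $1.85$ for the two senses of rotation. Hussain and Jamil [6] took the problem to MOG and derived an escape velocity from the condition that the specific energy reach 1. The exact test magnetic field in this background was given in [7], and circular orbits in it were examined in [8]. Fractal basins were also found numerically for the Kerr black hole [9]. Bautista and Vega [10] gave numerical evidence in the Schwarzschild case for the Wada property, that all three basins share one boundary. We know of no proof that the boundary is fractal, and of no exact value of its dimension.

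In this article we prove that the part of the boundary shared by all three basins has the largest possible dimension (Theorems 1 and 2). When the Larmor radius is large, the particle passes the black hole once per turn and receives a vertical impulse inversely proportional to its height. We show that the rescaled heights obey a small perturbation of

$$y_{n+1}-2y_n+y_{n-1}=-1/y_n .\tag{1}$$

This is the map that Hénon obtained in the restricted three-body problem [11]. Devaney coded its orbits by their signs [12]. We construct such orbits variationally, in the spirit of [13]. That one expanding curve crossing all basins produces a common boundary is an idea of Kennedy and Yorke [14]. A boundary of full dimension has been predicted for nonhyperbolic scattering, by a different mechanism, in [15].

The paper is organized as follows. Section II treats the kick without a magnetic field, and Section III sets up the charged motion. Section IV derives the return map with error bounds. Section V constructs bound orbits, and Section VI bounds their instability. The theorems are in Section VII, and Section VIII concludes. We use the signature $(+,-,-,-)$ and set the speed of light to 1.

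## II. Neutral particle dynamics around the MOG black hole

We take $G_N(1+\alpha)M$ as the unit of length. The metric [2] is

$$ds^2=f\,(dx^0)^2-f^{-1}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac2r+\frac{\sigma}{r^2},$$

where $\sigma=\alpha/(1+\alpha)\in[0,1)$. The horizon is at $r_+=1+\sqrt{1-\sigma}$. The vector force adds a potential energy $k/r$ per unit mass, with $k=\sigma$. Setting $k=0$ gives the geodesic motion used for neutral particles in [6]. We treat both cases.

Let $E$ and $L$ be the specific energy and total angular momentum, and let $u=1/r$. Then

$$\Big(\frac{dr}{d\tau}\Big)^2=R(u)=(E-ku)^2-f\,(1+L^2u^2).$$

The effective potential is $V_L(u)=ku+\sqrt{f(1+L^2u^2)}$.

A vertical kick of speed $v$ at a circular orbit $r_0=1/u_0$ leaves the radial velocity and the azimuthal angular momentum unchanged, and adds $r_0^2v^2$ to $L^2$. If the particle goes to infinity, we write $w_\infty$ for the vertical component of its final direction.

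**Lemma 1.**

(a) There is $u_I\in[1/6,1/4)$ such that the circular orbits with $u<u_I$ are radially stable. The orbit at $u_I$ (the ISCO) has $V_L''=0$ and $V_L'''\neq0$. All these orbits have $E<1$.

(b) For the angular momentum $L_I$ of the ISCO, $V_{L_I}\le1$ everywhere outside the horizon.

(c) A particle kicked vertically at $u_0\in(0,u_I]$ goes to infinity if $E\ge1$. There is a compact interval of energies in $(1,\infty)$ on which $|w_\infty|\le1/2$, and at whose ends $w_\infty$ has opposite signs.

*Proof.* On $0<u\le1/4$ both $u\sqrt f$ and $u/\sqrt{1+L^2u^2}$ have positive derivative. Half their product is $\partial V_L/\partial(L^2)$, so

$$\partial_u\partial_{L^2}V_L>0.\tag{2}$$

(a) The condition $V_L'=0$ reads

$$k\sqrt{f(1+L^2u^2)}+L^2u(1-3u+2\sigma u^2)=1-\sigma u.\tag{3}$$

The left side increases without bound with $L$. At $L=0$ it is smaller than the right side, since $(1-\sigma u)^2-f=(1-\sigma)u(2-\sigma u)>0$. Hence (3) has a unique solution $L(u)>0$.

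The orbit is stable when $R''<0$, where

$$\tfrac12R''=L^2(6u-6\sigma u^2-1)-(\sigma-k^2).$$

This holds for $u<1/6$. At $u=1/4$ the orbit is unstable if $L^2>L_*^2=8(\sigma-k^2)/(4-3\sigma)$. We check this by showing that at $u=1/4$, $L=L_*$ the left side of (3) is less than $a=1-\sigma/4$.

For $k=0$ the left side is $\sigma(2+\sigma)/[4(4-3\sigma)]<3/4<a$. For $k=\sigma$, use $f=a^2-(1-\sigma)(8-\sigma)/16$ and $\sqrt X\le a+(X-a^2)/2a$. The left side minus $a$ is then at most

$$-(1-\sigma)a-\frac{\sigma(1-\sigma)(8-\sigma)}{32a}+\frac{L_*^2}{32}\Big(\frac{\sigma f}{a}+2+\sigma\Big)\le(1-\sigma)\frac{23\sigma-24}{32}<0 .$$

Here we used $3/4\le a\le1$, $\sigma f/a\le\sigma a\le3/4$ and $L_*^2\le8\sigma(1-\sigma)$.

Let $u_I$ be the first zero of $R''$ along the circular orbits. There $R'''=12L^2(1-2\sigma u)>0$. By (2) and stability, $L$ decreases with $u$ on $(0,u_I)$, and so does $E$. Since $E\to1$ as $u\to0$, we have $E<1$.

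(b) At the ISCO the polynomial $R$ has a triple root, so

$$R=L_I^2(u-u_I)^3(2-3\sigma u_I-\sigma u).$$

This is positive for $u_I<u\le1/r_+$, so $V_{L_I}<E_I<1$ there.

For the remaining range note that $\sigma-k^2=\sigma(1-k)$ for both values of $k$. Thus for $E=1$ and any $L$,

$$R=L^2u\,g(u),\qquad g(u)=\frac{(1-k)(2-\sigma u)}{L^2}-uf,\tag{4}$$

and $g'<0$ on $[0,1/4)$. For $L=L_I$ we have $g(u_I)>0$, because $E_I<1$. Hence $g>0$ and $V_{L_I}\le1$ on $[0,u_I]$.

(c) The kicked particle moves in a tilted plane with $E=V_L(u_0)$. At $E=1$, Eq. (4) gives $R=L^2u(u_0-u)G(u)$ with

$$0<G=\frac{\sigma(1-k)}{L^2}+1-2(u+u_0)+\sigma(u^2+uu_0+u_0^2)<1\qquad(0\le u\le u_0).$$

The lower bound follows from $g'<0$. For the upper bound, $g(u_0)=0$ gives $(1-k)/L^2<u_0$, and the last term is at most $3u_0^2<u_0$.

By (2), for every $E>1$ the function $R$ is positive on $[0,u_0)$ and has a simple zero at $u_0$. So the particle escapes for $E\ge1$, sweeping the angle

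$$\Phi(E)=\int_0^{u_0}\frac{L\,du}{\sqrt R},$$

which is analytic for $E>1$. Since $G<1$ we have $\Phi(1)>\pi$. By Fatou's lemma, $\Phi(E)>\pi$ for $E$ near 1.

As $E\to\infty$,

$$R/L^2\to u_0^2f(u_0)-u^2f(u)\ge(1-3u_0)(u_0^2-u^2),$$

so $\Phi(\infty)\le\pi/(2\sqrt{1-3u_0})<\pi$. Hence $\Phi-\pi$ changes sign at an isolated zero $E_*>1$. Since $w_\infty=(r_0v/L)\sin\Phi$, a small interval around $E_*$ has the stated properties. ∎

## III. Motion of a charged particle around a weakly magnetized MOG black hole

### A. Magnetic field

For $A_\phi=\frac B2\psi(r)\sin^2\theta$, Maxwell's equations reduce to $r^2(f\psi')'=2\psi$. The regular, asymptotically uniform solution is $\psi=r^2-\sigma$ [7, 8]. The proofs below are unchanged for the choice $\psi=r^2$ made in [6].

Let $b$ be $B/2$ times the charge-to-mass ratio of the particle, and let $\ell$ be its conserved azimuthal angular momentum per unit mass. By reflection in $\phi$ we may take $b>0$, with $\ell$ of either sign. The mass shell is

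$$f p_r^2+\frac{p_\theta^2}{r^2}+\frac{(\ell-b\psi\sin^2\theta)^2}{r^2\sin^2\theta}=\frac{(E-k/r)^2}{f}-1.\tag{5}$$

By Lemma 1(a), Eq. (2) and the implicit function theorem, the ISCO continues smoothly to small $b$ for each sign of $\ell$. So does the circular orbit of any fixed larger radius.

### B. Dynamical equations

For $E>1$ put

$$P=\sqrt{E^2-1},\qquad \eta=1/E,\qquad j=\ell/P,\qquad \varepsilon=2b/P,\qquad T=2\pi/\varepsilon .$$

A dot denotes differentiation with respect to $t=P\tau$. The Larmor radius is about $1/\varepsilon$, and the Larmor period is $T$.

Let $\mathbf x=r\mathbf n$ be the Cartesian position, with height $z$ and cylindrical radius $\rho$. Let $\mathbf K$ be the kinetic momentum per unit mass divided by $P$, and set

$$\boldsymbol\Pi=\mathbf K-\frac{\sigma\varepsilon}{2r^2}\,\mathbf e_z\times\mathbf x,\qquad w=\Pi_z .$$

Equation (5) becomes $H=0$, where

$$H=\tfrac12\big[|\mathbf K|^2-(1-f)(\mathbf n\cdot\mathbf K)^2-1\big]-\frac{(1-k\eta/r)^2/f-1}{2(1-\eta^2)}=:\tfrac12(\boldsymbol\Pi\cdot\boldsymbol\Pi-1)+W(\mathbf x,\boldsymbol\Pi).$$

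The equations of motion and the conserved angular momentum are

$$\dot{\mathbf x}=\boldsymbol\Pi+\partial_{\boldsymbol\Pi}W,\qquad \dot{\boldsymbol\Pi}=\varepsilon\,\dot{\mathbf x}\times\mathbf e_z-\partial_{\mathbf x}W,\qquad j=(\mathbf x\times\boldsymbol\Pi)_z+\tfrac12\varepsilon\rho^2.\tag{6}$$

They remain regular at $\eta=0$. The leading part of $W$ is

$$W_0=-\frac{\mu+(\mathbf n\cdot\boldsymbol\Pi)^2}{r},\qquad\mu=\frac{1-k\eta}{1-\eta^2}>0 .$$

For large $r$ and bounded $\boldsymbol\Pi$,

$$|W|+|\partial_{\boldsymbol\Pi}W|\le\frac C{|r|},\qquad|\partial_{\mathbf x}W|\le\frac C{|r|^2},\qquad|\partial_{\mathbf x}(W-W_0)|\le\frac C{|r|^3}+\frac{C\varepsilon}{|r|^2}.\tag{7}$$

The function $W$ is holomorphic, with the same bounds, for large complex $\mathbf x$ with $\operatorname{Re}(\mathbf x\cdot\mathbf x)\ge c|\mathbf x|^2$, where $r=\sqrt{\mathbf x\cdot\mathbf x}$.

The constraint $H=0$ also gives

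$$\dot r^2=F(r,|\mathbf x\times\mathbf K|),\qquad F(r,l)=\frac{(1-k\eta/r)^2-\eta^2f}{1-\eta^2}-\frac{fl^2}{r^2}.\tag{8}$$

### C. Families of kicks

Within a family of kicks, let $\mathcal B_\pm$ be the kicks for which $z\to\pm\infty$. Let $\mathcal B_0$ be those for which the particle reaches the horizon. We study

$$S_2=\partial\mathcal B_+\cap\partial\mathcal B_-,\qquad S_3=S_2\cap\partial\mathcal B_0 .$$

Consider initial data $(\mathbf x,\boldsymbol\Pi;\eta,j,\varepsilon)$ satisfying $H=0$ and $0\le\eta<1$. Let them depend smoothly on a kick parameter $\xi$ in a compact interval $I$, and continuously on $(\xi,\varepsilon_0)$ for small $\varepsilon_0\ge0$. We call the family **admissible** if:

- $c\,\varepsilon_0\le\varepsilon\le C\varepsilon_0$;
- at $\varepsilon_0=0$ every orbit goes to infinity with $|w_\infty|\le1/2$, and $w_\infty$ has opposite signs at the ends of $I$.

We say that it **allows capture** if, at $\varepsilon_0=0$, we have $F(r,j)>0$ for all $r\ge r_+$ and $\xi\in I$.

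In Sections IV–VI we fix an admissible family, take $\varepsilon_0>0$ sufficiently small, and put

$$N=\lfloor\varepsilon_0^{-1/100}\rfloor,\qquad\delta=\varepsilon_0^{1/5}\le N^{-20}.$$

The positive constants $c,C$ and those in $O(\cdot)$ depend only on the family.

## IV. Force on a charged particle during one Larmor turn

### A. Comparison with a helix

Let $Q_t$ be the rotation about $\mathbf e_z$ through the angle $-\varepsilon t$, and put $\mathbf A(t)=Q_{-t}\boldsymbol\Pi(t)$. For $W=0$ the vector $\mathbf A$ is constant. The free circle through the origin is

$$\boldsymbol\gamma(t)=\int_0^tQ_{t'}\mathbf e_x\,dt'=\varepsilon^{-1}(\sin\varepsilon t,\ \cos\varepsilon t-1,\ 0).$$

It satisfies $|\boldsymbol\gamma(t)|\ge|t|/4$ for $|t|\le3T/4$.

Let $s=|t|+d\le C/\varepsilon$, with $d\geq0$ constant. As long as the orbit is in the domain of (7) and $|r|\ge cs$, Eq. (6) gives

$$\dot{\mathbf A}=O(s^{-2}),\qquad\dot{\mathbf x}=Q_t\mathbf A+O(s^{-1}).\tag{9}$$

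Each time we use (9), the resulting estimate implies the assumed bounds with room to spare. By continuity they then hold on the whole time interval considered.

Let $\Sigma$ be the section $\mathbf x_\perp\cdot\boldsymbol\Pi_\perp=0$ on the far side of the Larmor circle. After a rotation about $\mathbf e_z$, a point of $\Sigma$ has $\mathbf x=(0,-\rho,z)$ and $\boldsymbol\Pi=(-\nu,0,w)$. The conservation laws read

$$\nu^2=1-w^2-2W,\qquad\varepsilon\rho=\nu+\sqrt{\nu^2+2\varepsilon j}.$$

For small $w$ and $\varepsilon z$ they determine $(\nu,\varepsilon\rho)$ near $(1,2)$ as holomorphic functions of $(z,w)$. We use the coordinates

$$\zeta=z+\frac{wT}2,\qquad y=\frac{\zeta}{\sqrt{\kappa T}},\qquad p=w\sqrt{\frac T\kappa},\qquad\kappa=2(\mu+1).$$

Thus $\zeta$ is the height at which the free helix would next pass the black hole.

Suppose $|p|\le2N$ and $|y|\le2N^2$. Then $w=O(\varepsilon^{1/2}N)$, $\nu=1+O(\varepsilon N^2)$ and $\rho=2/\varepsilon+O(N^2)$. Start the orbit at $t=-T/2$. Integrating (9) twice gives, for $t\le0$ and as long as (9) applies,

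$$\mathbf A=(\nu,0,w)+O(1/s),\qquad\mathbf x=\boldsymbol\gamma(t)+(\zeta+wt)\mathbf e_z+O(N^2).\tag{10}$$

The error in the vertical component of $\mathbf x$ is only $O(\log T)$.

### B. The return map

**Lemma 2.** Let $(y,p)$ be complex, with $|p|\le2N$, $|y|\le2N^2$, $|\zeta|\ge\varepsilon^{-1/4}$ and $|\operatorname{Im}\zeta|\le|\zeta|/2$. The orbit returns to $\Sigma$ at $t_*=\frac T2(1+O(\delta))$. The new coordinates are holomorphic in $(y,p)$ and satisfy

$$w'=w-\frac\kappa\zeta\,(1+O(\delta)),\qquad z'=\zeta+w't_*+O(\log T).\tag{11}$$

*Proof.* Take $d=|\zeta|$. For $t\le0$ we have (10). For $0\le t\le3T/4$, Eq. (9) gives $\mathbf A=(\nu,0,w)+O(1/d)$, which adds $O(t/d)$ to the error in $\mathbf x$. Since $N^2/d$ and $|w|$ are much smaller than $\delta$,

$$|\mathbf x-\boldsymbol\gamma(t)-\zeta\mathbf e_z|\le\delta s,\qquad|\boldsymbol\Pi-Q_t\mathbf e_x|\le\delta.\tag{12}$$

As $\operatorname{Re}\zeta^2\ge|\zeta|^2/2$, this gives $\operatorname{Re}(\mathbf x\cdot\mathbf x)\ge cs^2$ and justifies the use of (9).

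Near the far point, the equations in the variables $(\varepsilon\mathbf x,\boldsymbol\Pi,\varepsilon t)$ differ from the free ones by $O(\varepsilon)$. The solution therefore extends to a fixed complex disc around $\varepsilon t=\pi$. On this disc $\varepsilon\,\mathbf x_\perp\cdot\boldsymbol\Pi_\perp=\sin\varepsilon t+O(\delta)$. Rouché's theorem gives a unique simple zero $t_*$, holomorphic in the data and real for real data.

Now $w'-w=-\int\partial_zW\,dt$. We estimate the integral in three steps.

- By (7), replacing $W$ by $W_0$ costs $O(d^{-2}+\varepsilon/d)$.
- The times $|t|>\delta/\varepsilon$ contribute $O(\varepsilon/\delta)$, both on the orbit and on the straight line $(t\mathbf e_x+\zeta\mathbf e_z,\mathbf e_x)$.
- For $|t|\le\delta/\varepsilon$, Eq. (12) shows that the orbit differs from this line by $O(\delta s)$ in position and $O(\delta)$ in momentum. Replacing it by the line costs $O(\delta\int s^{-2}dt)=O(\delta/d)$.

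Since $\varepsilon^{-1/4}\le d\le C\varepsilon^{-0.52}$, all three errors are $O(\delta/d)$. On the line,

$$\int_{-\infty}^\infty\partial_zW_0\,dt=\int_{-\infty}^{\infty}\Big[\frac{\mu\zeta}{(t^2+\zeta^2)^{3/2}}+\frac{3t^2\zeta}{(t^2+\zeta^2)^{5/2}}\Big]dt=\frac{2\mu+2}\zeta .$$

This proves the first formula. For the second, $z(0)=\zeta+O(\log T)$ by (10), and $\dot z=w'+O(1/s)$ for $t\ge0$ by (9). ∎

Define the real rectangles

$$\mathcal D_\pm=\{N^{-1}\le\pm y\le N^2,\ |p|\le N\}.$$

On their complex neighbourhoods of radius $1/4N$, Eq. (11) becomes

$$p'=p-\frac1y+e_1,\qquad y'=y+p'+e_2,\tag{13}$$

with $e_1,e_2=O(\delta N)$. Cauchy's inequalities then give

$$|e_i|,\ |\partial_ye_i|,\ |\partial_pe_i|\le N^{-10}\quad\text{on }\mathcal D_\pm.\tag{14}$$

For fixed $\varepsilon_0$, the $e_i$ are also smooth in $\xi$.

### C. Escape and capture

**Lemma 3.** Consider a continuous path of real data on $\Sigma$, along which $\xi$ may vary. Suppose that $|p|\le N$ and that $\zeta$ runs across $[-\varepsilon^{-1/4},\varepsilon^{-1/4}]$. One end of the path escapes to $z=+\infty$ and the other to $z=-\infty$. If the family allows capture, some point of the path is captured.

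*Proof.* We first show that an orbit escapes upward if at some moment $0<w_0\le1$ and $z_0w_0^2>C_0$, for a large constant $C_0$. While $w\ge w_0/2$, Eq. (7) gives $\dot z\ge w_0/4$. The total change of $w$ is then at most

$$C\int\frac{dt}{z^2}\le\frac{4C}{w_0z_0}<\frac{w_0}2 .$$

So $w>w_0/2$ for all time, and $z\to+\infty$.

At $\zeta=-\varepsilon^{-1/4}$, Eq. (11) gives $w'\sim\kappa\varepsilon^{1/4}$ and $z'\sim w'T/2$. Thus $z'w'^2$ is of order $\varepsilon^{-1/4}$, and the particle escapes upward. The other end is symmetric.

For capture, use (10) with $d=0$ up to the time $t=-r_1$, where $r_1=\varepsilon_0^{-1/8}\gg N^2$. At that time

$$\mathbf x=-r_1\mathbf e_x+\zeta\mathbf e_z+O(N^2),\qquad\boldsymbol\Pi=\mathbf e_x+O(1/r_1).$$

The second Cartesian component of $\mathbf L=\mathbf x\times\boldsymbol\Pi$ is therefore $L_y=\zeta(1+o(1))+O(N^2)$. It vanishes at some point of the path. There $\zeta=O(N^2)$, so $r\sim r_1$ and $\dot r<0$.

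At this point $L_z=j+O(\varepsilon r_1^2)$ by (6), and $\mathbf L\cdot\boldsymbol\Pi=0$ gives $L_x=O(1/r_1)$. Hence $l=|\mathbf x\times\mathbf K|=|j|+o(1)$.

Only the magnetic torque changes $\mathbf x\times\mathbf K$, so $|\dot l|\le C\varepsilon(r|\dot r|+l)$. While $l$ is near $|j|$, Eq. (8) and the capture hypothesis give $\dot r\le-c$. The total change of $l$ during the fall is then $O(\varepsilon r_1^2)=o(1)$. So $l$ stays near $|j|$, and the particle reaches $r_+$ in finite proper time. ∎

### D. The first half turn

**Lemma 4.** There is a subinterval of $I$ on which the kicked orbit reaches $\Sigma$ at a point $(y_1,p_1)$ depending smoothly on $\xi$. On this subinterval $p_1$ runs across $[-N,N]$, and $y_0:=y_1-p_1$ satisfies $|y_0|\le N^{-10}$.

*Proof.* At $\varepsilon_0=0$, by compactness, all orbits are far away and outgoing after a common time. By (8) they remain so. Hence, uniformly in $\xi$,

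$$\boldsymbol\Pi=\boldsymbol\Pi_\infty+O(1/t),\qquad\mathbf x=t\boldsymbol\Pi_\infty+O(\log t).$$

Fix a small $a>0$ and then a large $t_0>1/a$. For small $\varepsilon_0$, continuous dependence gives $|\mathbf A(t_0)-\boldsymbol\Pi_\infty|\le a$ and $|\mathbf x(t_0)-t_0\boldsymbol\Pi_\infty|\le at_0$. On $[t_0,3T/4]$, Eq. (9) with $d=0$ yields

$$\mathbf A=\boldsymbol\Pi_\infty+O(a),\qquad\mathbf x=\int_0^tQ_{t'}\boldsymbol\Pi_\infty\,dt'+O(at).$$

The horizontal part of the integral has length at least $\sqrt3\,t/8$, which justifies the use of (9).

Put $\mathbf A_*=\mathbf A(3T/4)$. Integrating (9) again gives the sharper estimates

$$\mathbf A=\mathbf A_*+O(1/t),\qquad\mathbf x=\int_0^tQ_{t'}\mathbf A_*\,dt'+O(\log T).$$

So on $[T/4,3T/4]$ the function $\varepsilon\,\mathbf x_\perp\cdot\boldsymbol\Pi_\perp$ equals $|\mathbf A_{*\perp}|^2\sin\varepsilon t+O(\varepsilon\log T)$. By (6), the same holds for its derivative with respect to $\varepsilon t$. The orbit therefore crosses $\Sigma$ transversally at $t=T/2+O(\log T)$.

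At the crossing $z=wT/2+O(\log T)$, that is, $y_1-p_1=O(\varepsilon^{1/2}\log T)$. Also $w=w_\infty+O(a)$. Thus $p_1$ has opposite signs at the ends of $I$, where its size is of order $\varepsilon^{-1/2}\gg N$. ∎

## V. Bound orbits

A *word* is a sequence $(m_1,\dots,m_q)$ of integers in $\{N,\dots,2N\}$. It prescribes a run of $m_1$ positive heights, then a run of $m_2$ negative heights, and so on.

For position $i$ in a run of length $m$, put $h=\min(i-1,m-i)$ and

$$\beta_i=\frac h8\sqrt{1+\log(m/h)}\quad(h\ge1),\qquad\beta_i=\frac c{\log N}\quad(h=0).$$

**Lemma 5.** For each word of total length $n$, Eq. (1) has a solution $Y_1,\dots,Y_n$ with the prescribed signs and with $Y_0=Y_{n+1}=0$. Its increments are at most $C\log N$ in size. At position $i$ of any run, $\beta_i\le|Y|\le CN\log N$.

*Proof.* Minimize

$$\tfrac12\sum_{l=0}^n(Y_{l+1}-Y_l)^2-\sum_{l=1}^n\log|Y_l|$$

over the open orthant with the prescribed signs. This function tends to $+\infty$ at the boundary and at infinity. So a minimizer exists, and it solves (1).

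Consider one run, say a positive one, and relabel it $Y_1,\dots,Y_m$. The slopes $D_i=Y_{i+1}-Y_i$ satisfy $D_{i-1}-D_i=1/Y_i$, so the run is concave. Let $Y_*$ be its maximum. The second differences are at most $-1/Y_*$, so $Y_i\ge(i-1)(m-i)/2Y_*$. At the midpoint this gives $Y_*\ge m/4$.

On the ascending part, where $D_l\ge0$,

$$D_{l-1}^2-D_l^2=\frac{D_{l-1}+D_l}{Y_l}\ge\log\frac{Y_{l+1}}{Y_l}.$$

Summing up to the maximum gives $D_{i-1}^2\ge\log(Y_*/Y_i)$. With $h=i-1\ge1$, concavity then gives

$$Y_i\ge hD_{i-1}\ge h\sqrt{\log(Y_*/Y_i)}.$$

Either $Y_i\ge\sqrt{hm}/8$, or $Y_*/Y_i\ge2\sqrt{m/h}$. In both cases $Y_i\ge\frac h8\sqrt{1+\log(m/h)}$. The descending part is symmetric, with $h=m-i$. The bound increases with $h$, so $Y_i\ge\beta_i$ for $2\le i\le m-1$.

The maximum is not at $i=1$, since $Y_1>1$ implies $D_1\ge Y_1-1/Y_1>0$. Likewise it is not at $i=m$. So $D_1\ge0\ge D_{m-1}$, and all slopes inside the run are bounded in size by

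$$D_1-D_{m-1}=\sum_{i=2}^{m-1}\frac1{Y_i}\le C\log N .$$

It remains to treat the slope $D_0=Y_1+|Y_0|$ entering the run. We have $D_0=D_1+1/Y_1$. If a previous run exists, we also have $D_0=D_{-1}+1/|Y_0|$, where $D_{-1}$ is a slope inside that run. One of $Y_1$ and $|Y_0|$ is at least $D_0/2$. Hence $D_0\le C\log N+2/D_0$, so $D_0\le C\log N$. It follows that $1/Y_1\le D_0\le C\log N$.

The other end of the run is symmetric. Summing the slopes gives the upper bound on $|Y|$. ∎

We say that a kick *follows* a word if its successive points $(y_l,p_l)$, $1\le l\le n$, on $\Sigma$ lie in $\mathcal D_+$ or $\mathcal D_-$ as prescribed, with $|y|\ge\beta_i/2$ at position $i$ of each run. This is a closed condition on $\xi$. A kick follows an infinite word if it follows every initial part of it.

**Lemma 6.** For every finite word there is a compact interval of kicks that all follow it. This interval meets $\mathcal B_+$ and $\mathcal B_-$. If the family allows capture, it also meets $\mathcal B_0$.

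*Proof.* Let $Y_l$ be given by Lemma 5, and put $d_l=y_l-Y_l$. We construct nested intervals $I_l$, for $1\le l\le n+1$, such that $|d_0|,\dots,|d_l|\le N^{-2}$ on $I_l$ and $d_l=\pm N^{-2}$ at its two ends. Lemma 4 provides $I_1$.

Suppose $I_l$ has been constructed, with $l\le n$. By (13), $p_l$ differs from $y_l-y_{l-1}$ by at most $N^{-10}$. Lemma 5 then places $(y_l,p_l)$ in the prescribed rectangle, with $|y|\ge\beta_i/2$. Subtracting (1) from (13) gives

$$d_{l+1}=2d_l-d_{l-1}+\frac{d_l}{y_lY_l}+O(N^{-10}).$$

At the end where $d_l=N^{-2}$ we get

$$d_{l+1}\ge N^{-2}+N^{-6}-O(N^{-10})>N^{-2}.$$

At the other end $d_{l+1}<-N^{-2}$. The intermediate value theorem gives $I_{l+1}\subset I_l$.

On $I_{n+1}$ we have $|p_{n+1}|\le N$, and $y_{n+1}$ runs across $[-N^{-2},N^{-2}]$. So $\zeta$ reaches values of both signs and of order $\varepsilon^{-0.48}\gg\varepsilon^{-1/4}$. Lemma 3 applies to a subinterval. ∎

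## VI. Stability of orbits

Each run offers $N+1$ choices of length. We now show that nearby orbits separate by a factor only slightly larger than $N$ per run.

**Lemma 7.** There is a constant $C$ such that, with $\Lambda=N(\log N)^C$, the following holds. If $\xi$ and $\tilde\xi$ follow infinite words that first differ in letter $q+1$, then

$$|\xi-\tilde\xi|\ge c_1\Lambda^{-q}.$$

The constant $c_1>0$ may depend on $\varepsilon_0$, but not on $q$ or the words.

*Proof.* Let $\Delta$ denote differences between the two orbits. By Lemma 4 and (14), we can choose $\lambda=C_1(\varepsilon_0)|\xi-\tilde\xi|$ such that initially $|\Delta y|+|\Delta p|\le\lambda$, and

$$|\Delta e_1|,\ |\Delta e_2|\le N^{-10}(|\Delta y|+|\Delta p|+\lambda)$$

whenever both points lie in the same rectangle.

Number the steps of a common run by $i=1,\dots,m$. By (13),

$$\Delta p_{i+1}=\Delta p_i+U_i\Delta y_i+\Delta e_1,\qquad\Delta y_{i+1}=\Delta y_i+\Delta p_{i+1}+\Delta e_2,$$

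where $0<U_i=1/(y_i\tilde y_i)\le4/\beta_i^2$. We use a different measure of separation in each half of the run:

$$X_i=\max\{|\Delta y_i|/i,\ |\Delta p_i|,\ \lambda\},\qquad Z_i=|\Delta y_i|+(m+2-i)|\Delta p_i|+\lambda .$$

The two recursions give directly

$$X_{i+1}\le(1+iU_i+N^{-2})X_i,\qquad Z_{i+1}\le\big(1+(m+2-i)U_i+N^{-2}\big)Z_i .$$

Use the first inequality for $i<i_0=\lceil m/2\rceil$ and the second for $i\ge i_0$. At the changeover $Z_{i_0}\le(m+3)X_{i_0}$. At the end, $Z_{m+1}$ bounds the value of $X_1$ for the next run.

In both halves the weight multiplying $U_i$ is at most $h+3$. So over one run $X_1$ grows by at most

$$(m+3)\prod_{i=1}^m\Big(1+\frac{4(h+3)}{\beta_i^2}+N^{-2}\Big).$$

The two factors with $h=0$ are $O(\log^2N)$. The logarithm of the product of the others is at most

$$C+C\sum_{h=1}^m\frac1{h\,(1+\log(m/h))}\le C\log\log N .$$

Hence the growth per run is at most $\Lambda$, and after $q$ runs $X_1\le\Lambda^q\lambda$.

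Within $2N+1$ further steps the two orbits lie in opposite rectangles, so that $|\Delta y|\ge2/N$. Until then their separation grows by a factor depending only on $N$. Therefore $\Lambda^q\lambda$ is bounded below by a positive constant depending only on $N$. ∎

## VII. Escape velocity and the basin boundary

**Proposition.** For an admissible family and all sufficiently small $\varepsilon_0>0$, the set $S_2$ contains a set of kicks whose orbits stay bounded and outside the horizon forever, and whose Hausdorff dimension is at least

$$1-C\,\frac{\log\log(1/\varepsilon_0)}{\log(1/\varepsilon_0)}.$$

If the family allows capture, this set lies in $S_3$.

*Proof.* Let $\Omega=\{N,\dots,2N\}^{\mathbb N}$. For $\omega\in\Omega$, Lemma 6 gives an interval for each initial part of $\omega$. Along a subsequence their endpoints converge, and so define an interval $J_\omega$. Since following a word is a closed condition, every kick in $J_\omega$ follows $\omega$.

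Different words give different sign sequences, so the $J_\omega$ are disjoint. Hence all but countably many of them are single points $\xi_\omega$.

By Lemma 6, each such $\xi_\omega$ is a limit of points of $\mathcal B_+$ and of $\mathcal B_-$, and also of $\mathcal B_0$ if capture is allowed. By (12), its own orbit is bounded and stays away from the horizon, so it belongs to no basin. It therefore lies on the boundary of each.

Give $\Omega$ the metric $\Lambda^{-q}$, where $q$ is the number of common initial letters. This space has Hausdorff dimension $\log(N+1)/\log\Lambda$, and removing a countable set does not change that. By Lemma 7, the map $\xi_\omega\mapsto\omega$ is Lipschitz. Hence

$$\dim_H\{\xi_\omega\}\ge\frac{\log(N+1)}{\log N+C\log\log N},$$

which gives the stated bound. ∎

To pass to two dimensions we use Marstrand's slicing theorem [16, Ch. 7]: if a planar set meets each of an interval of parallel lines in a set of Hausdorff dimension at least $\vartheta>0$, then its dimension is at least $1+\vartheta$.

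**Theorem 1 (vertical kicks).** Fix $\alpha\ge0$, $k\in\{0,\sigma\}$ and the sense of rotation. There are $b_0,C>0$ such that, for a particle kicked vertically from the ISCO with $0<b<b_0$, the set $S_3$ of kick speeds satisfies

$$\dim_HS_3\ge1-C\,\frac{\log\log(1/b)}{\log(1/b)}.\tag{15}$$

In the $(b,E)$ plane, $S_3$ has Hausdorff dimension exactly 2. For a stable circular orbit of any fixed radius larger than $1/u_I$, the same statements hold for $S_2$.

*Proof.* Take $\varepsilon_0=b$ and $\xi=E$, in the interval of Lemma 1(c). The radius and angular momentum of the initial orbit depend continuously on $b$, so the family is admissible.

For the ISCO, Lemma 1(b) and $E>1$ give $F(r,j)=R/P^2>0$ at $b=0$. So the family allows capture.

By (5), $E$ and $v$ are related by a diffeomorphism on this interval. The Proposition therefore gives (15). Apply the slicing theorem to the lines of constant $b\in(0,b_1)$, and let $b_1\to0$. ∎

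Theorem 1 has two immediate consequences.

First, no escape velocity separates the outcomes. Without the field, every kick with $E\ge1$ escapes. With an arbitrarily weak field, each of the three basins has infinitely many components in $E>1$, and uncountably many kicks with $E>1$ leave the particle bound forever. The energy condition of [6] is thus not sufficient for escape.

Second, for $\alpha=0$ the diagram of [5] uses the ISCO radius in place of $b$. The same slicing argument applies to lines of constant radius, since $b\to0$ as the radius approaches its field-free value. The basin boundary in this parameter plane therefore has Hausdorff dimension 2. Its box-counting dimension is also 2, and its uncertainty exponent is zero, in any bounded window containing the weak-field kicks near $E_*$. The values $1.60$ and $1.85$ measured at finite resolution cannot be the limiting dimension of the whole diagram.

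The restriction to small $b$ can be removed if the kick is not required to be vertical.

**Theorem 2 (any field strength).** Fix $\alpha\ge0$, $k\in\{0,\sigma\}$, any $b>0$, any equatorial radius $r_0>r_+$ and any $\ell$. Consider the kicks that preserve $\ell$ and give the particle the radial and vertical momenta

$$\big(\sqrt f\,p_r,\ -p_\theta/r_0\big)=v(\cos\chi,\sin\chi).$$

For large $v$, the directions $\chi$ in $S_3$ have Hausdorff dimension at least $1-C\log\log v/\log v$. In the plane of kicks, $S_3$ has Hausdorff dimension exactly 2.

*Proof.* By (5), $E$ is independent of $\chi$, and $P/v\to\sqrt{f(r_0)}$ as $v\to\infty$. Take $\varepsilon_0=2b/P$ and $\xi=\chi$, in a small interval symmetric about 0.

As $v\to\infty$ we have $\eta,j,\varepsilon\to0$. The initial data tend to those of light rays in a meridian plane, with impact parameter $l=r_0\sin\chi/\sqrt{f(r_0)}$. For small $\chi$ these rays go to infinity, with

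$$w_\infty=\sin\int_{r_0}^\infty\frac{l\,dr}{r^2\sqrt{1-fl^2/r^2}}.$$

This is small and has the sign of $\chi$, so the family is admissible. It allows capture, because $F\equiv1$ for $\eta=j=0$.

The Proposition gives the first claim. The second follows by slicing in the coordinates $(v,\chi)$ over $v>v_1$, and letting $v_1\to\infty$. ∎

## VIII. Summary and conclusion

We have shown that the escape of a kicked charged particle from a magnetized Schwarzschild-MOG black hole cannot be decided by a single velocity threshold. At large Larmor radius the motion reduces, with controlled errors, to the Hénon–Devaney map. In this reduction the MOG parameter and the vector force affect only the scale $\kappa$. Orbits that spend between $N$ and $2N$ turns on each side of the equatorial plane have about $N$ choices per excursion, and separate by at most $N(\log N)^C$. They produce a common boundary of the three basins whose dimension approaches the maximum. This proves the fractality observed in [5] and determines the dimension of the boundary in that parameter plane. It also establishes the three-basin property observed in [10] on a set of full dimension, and extends these statements to MOG.

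The results concern test particles without radiation reaction. The threshold $b_0$ is not explicit, and the convergence in (15) is slow. We have not shown that every boundary point belongs to all three basin boundaries. The dimension for purely vertical kicks at a fixed strong field also remains open.
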